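\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\chat}{\widehat{\mathrm{CH}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Arithmetic Chow Groups of Deligne-Mumford Stacks by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

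\begin{abstract}
We give a simpler proof of Gillet's theorem that the rational arithmetic Chow groups of a regular Deligne-Mumford stack, flat and proper over a ring of integers, are the inverse limit of those of its regular projective covers. The $K$-theory of stacks, hypercovers and motives are replaced by averaging over one algebraic cycle.
\end{abstract}
\maketitle

\section*{Introduction}
Moduli problems lead one to ask for the arithmetic intersection theory of Gillet and Soul\'e \cite{GS} on stacks as well as on schemes. Such a theory was constructed by Gillet in \cite{G}. Here we give a simpler proof of the theorem on which his construction rests.

We first list what we need from \cite[3.3, 3.6, 4.4]{GS}. All cycle groups and Chow groups have rational coefficients. Let $T$ be a regular scheme, projective over $\Z$.
\begin{enumerate}
\item A class in $\chat^q(T)$ is given by a pair $(z,g)$. Here $z$ is a cycle of codimension $q$, $g$ is a real $(q-1,q-1)$-current modulo $\operatorname{Im}\partial+\operatorname{Im}\dbar$ with $F_\infty^*g=(-1)^{q-1}g$, and $dd^cg+\delta_z$ is smooth. The relations are the pairs $\widehat{\dv}\,u=(\dv u,-\log|u|^2)$, where $u$ is a \emph{chain}, that is, an element of $\bigoplus_W \mathbf{k}(W)^*\otimes\Q$, the sum being over integral closed subschemes of codimension $q-1$. If $T(\C)$ is empty then $\chat^q(T)=\CH^q(T)$.
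\item $\chat^*$ is a contravariant functor to rings. The maps $\zeta(z,g)=[z]$ and $\omega(z,g)=dd^cg+\delta_z$, and the map $\eta\mapsto(0,\eta)$ on smooth forms, commute with pull-back.
\item A class in $\CH^q(T)$ and a closed form in $A^{q,q}(T_{\mathbb R})$ come from one element of $\chat^q(T)$ if and only if they have the same cohomology class. The kernel $J^q(T)$ of $(\zeta,\omega)$ is the image of $H^{q-1,q-1}(T_{\mathbb R})$ under $\eta\mapsto(0,\eta)$.
\item Omitting the smoothness condition in (1) gives a larger group, which is covariant for proper maps. In particular the Gysin map in cohomology induces a direct image on $J^q$ for maps between schemes of equal dimension. For an alteration $\pi$ of regular schemes one has the projection formula $\pi_*\pi^*=\deg\pi$ on $\chat^q$, as on $\CH^q$ and on cohomology.
\end{enumerate}

Cycles, chains and currents are local for the \'etale topology. So definition (1) makes sense on a regular Deligne-Mumford stack $\X$, and so does the direct image in (4) for a proper map from a scheme to $\X$. The difficulty is (2), which depends on the moving lemma. For ordinary Chow groups of stacks over a field, products were constructed by Gillet \cite{G84} and Vistoli \cite{Vi}. Kimura \cite{Ki} showed that operational Chow groups can be computed on non-singular covers, and Bruinier, Burgos and K\"uhn \cite{BBK} used a tower of covers as a substitute for an arithmetic stack. The result of \cite{G} is the following.

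\begin{mainthm}[Gillet]
Let $\X$ be a regular Deligne-Mumford stack, flat and proper over the ring of integers of a number field. There is a canonical isomorphism
$$\varprojlim_{p:T\to\X}\chat^*(T)_\Q\longrightarrow\chat^*(\X)_\Q,$$
where $p$ runs over the surjective maps from regular projective schemes.
\end{mainthm}

The index category is that of \cite[\S3]{G}, which consists of all covers with non-singular domain. Although these are called varieties in the introduction of \cite{G}, the limit is computed there on the hypercovers of \cite{GS09}, whose terms need be neither connected nor flat. We use the same convention.

The left side is a ring, it is contravariant in $\X$, and it receives the Chern classes of Hermitian bundles. So, as in \cite{G}, one obtains:

\begin{maincor}
The groups $\chat^*(\X)_\Q$ form a graded ring, contravariant in $\X$, in which Hermitian vector bundles on $\X$ have Chern classes.
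\end{maincor}

The proof in \cite{G} uses \'etale hypercohomology of $K$- and $G$-theory spectra, $\lambda$-operations on the coniveau spectral sequence, and the weight complexes of $K_0$-motives of \cite{GS09}. We use none of these. When $\X=[V/G]$ with $G$ finite, one compares $\X$ with $V$ by averaging over $G$. For a general $\X$ we fix one generically finite cover $V\to\X$. To each $T\to\X$ we attach a cycle class $\gamma_T$, which is a multivalued lifting of $T$ to $V$, has degree one, and commutes with base change. Averaging over $\gamma_T$ proves surjectivity, and averaging over the transpose of $\gamma_V$ proves injectivity. All intersections are taken on projective schemes, as in \cite{F}. The map in the theorem is Gillet's, and $\gamma_V$ is a cycle-theoretic counterpart of the projector in the proof of \cite[Theorem 2.9]{G}; compare also \cite{To}.

Section \ref{forms} contains a lemma on currents, and section \ref{cycles} constructs $\gamma_T$. In section \ref{main} we identify $\chat^*(\X)$ with the group of compatible families whose forms $\omega$ come from $\X$, which already gives the corollary. Section \ref{descent} shows that every compatible family has this property. That step is needed in either proof. In \cite{G} it is deduced from Lemma 1.7 of that paper, but the lemma concerns forms given on all smooth complex covers, and here they are given only on covers having a regular integral model.

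We may take the base to be $\spec\Z$, and $\X$ connected, of dimension $n+1$. Dimension means Krull dimension. By \cite[4.1, 8.2]{dJ}, every integral projective scheme has a regular projective alteration, on which the preimage of a given proper closed subset lies in a strict normal crossings divisor. Using this and Chow's lemma \cite[16.6.1]{LMB}, we fix a surjective, generically finite map
$$f:V\to\X,\qquad \nu=\deg f,$$
with $V$ regular, connected and projective. Let $\mathcal C$ be the category of \emph{all} maps $p:T\to\X$ with $T$ regular and projective. The limit in the theorem equals the limit $L^*$ over $\mathcal C$, since a compatible family extends uniquely to $T$ by restriction from $T\sqcup V$. Altering a multisection of $T\times_\X V\to T$ shows:
\begin{itemize}
\item[$(*)$] every connected $T$ in $\mathcal C$ has a regular alteration which maps to $V$ over $\X$.
\end{itemize}

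\section{Forms and Currents on Stacks}\label{forms}
For a smooth proper Deligne-Mumford stack $\Y$ over $\C$, let $A\subset D$ be the double complexes of global smooth forms and currents. Write $H^{r,s}(\Y)=H^s(\Y(\C),\Omega^r)$. The direct image of a smooth form under a proper, generically finite map is locally integrable, so it can be computed where the map is a covering. In particular $f_*f^*=\nu$ on smooth forms on $\X(\C)$. The next lemma is standard; compare \cite[1.2.2]{GS} and \cite[\S1]{G}.

\begin{lemma}\label{dolbeault}
\textup{(a)} Both $(A,\dbar)$ and $(D,\dbar)$ compute $H^{*,*}(\Y)$.

\textup{(b)} If $g\in D$ and $dd^cg$ is smooth, then $g\in A+\partial D+\dbar D$.

\textup{(c)} Every class in $H^{r,s}(\X_\C)$ contains a $d$-closed smooth form.
\end{lemma}
\begin{proof}
Locally on its coarse space, $\Y(\C)$ is the quotient of a ball by a finite group. Taking invariants is exact, so the Dolbeault lemma for forms and for currents persists on the coarse space, where the sheaves are fine. This gives (a).

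Hence $Q=D/A$ is exact for $\dbar$, and by conjugation for $\partial$. Put $K=\ker\partial=\partial Q$. The exact sequences $0\to K^{r,*}\to Q^{r,*}\to K^{r+1,*}\to0$ show by induction on $r$ that $K$ is exact for $\dbar$. So every element of $Q$ killed by $\partial$ and $\dbar$ has the form $\partial\dbar y$. In (b) we get $\partial g=\partial\dbar y$ in $Q$, so $g-\dbar y\in\partial Q$.

For (c), given a class $c$, represent $f^*c$ by a closed form $\eta$ on the K\"ahler manifold $V(\C)$. The closed current $\nu^{-1}f_*\eta$ represents $c$, and it becomes smooth on subtracting some $\partial\dbar y$.
\end{proof}

\section{Chow Groups and Averaging}\label{cycles}
\subsection{Cycles and proper covers}
For schemes over a field the following lemma is due to Kimura \cite{Ki}.

\begin{lemma}\label{kimura}
Let $\pi:R\to\Y$ be a surjective map from a projective scheme to a proper Deligne-Mumford stack. Then $\pi_*$ is surjective on cycles and on chains, and the following sequence is exact:
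$$\CH_k(R\times_\Y R)\xrightarrow{\pr_{1*}-\pr_{2*}}\CH_k(R)\xrightarrow{\pi_*}\CH_k(\Y)\to0.$$
\end{lemma}
\begin{proof}
For each integral closed $\mathfrak W\subset\Y$ choose an integral closed $R_{\mathfrak W}\subset R$ which is generically finite onto $\mathfrak W$, of degree $e$ say. Then $\pi_*[R_{\mathfrak W}]=e[\mathfrak W]$, and a function $\phi$ on $\mathfrak W$ pulls back to a function with norm $\phi^e$. This proves surjectivity.

Since chains lift, a class in the kernel of $\pi_*$ is represented by a cycle $z$ with $\pi_*z=0$. If $Z$ is a component of $z$ with image $\mathfrak W$, choose an integral closed subscheme of $Z\times_\Y R_{\mathfrak W}$ which is generically finite onto $Z$. It shows that, modulo the image of $\pr_{1*}-\pr_{2*}$, the cycle $[Z]$ is a multiple of $[R_{\mathfrak W}]$ if $\dim\mathfrak W=k$, and is zero otherwise. On the span of the $[R_{\mathfrak W}]$ the map $\pi_*$ is injective.
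\end{proof}

\subsection{The averaging cycle}
We use three facts about projective schemes over $\Z$, for which see \cite[6.6, 18.1, 18.3, 20.1]{F}.

First, a map $h$ of regular projective schemes is a local complete intersection, and so has refined Gysin maps $h^!$.

Second, $\ch:K_0(T)_\Q\to\CH^*(T)$ is an isomorphism when $T$ is regular. Thus $\CH^*(T)$ acts, through Chern classes of vector bundles, on $\CH_*(Y)$ for every $Y\to T$.

Third, a perfect complex $E$ on $M$ which is exact off a closed subset $Z$ has localized Chern characters $\ch_j^Z(E):\CH_k(M')\to\CH_{k-j}(M'\times_MZ)$ for all $M'\to M$. They refine the usual ones, and they commute with proper direct images, flat pull-backs, refined Gysin maps and Chern classes.

For a projective scheme $Y$ over $\X$, let $Y*V$ denote the image of the finite map $Y\times_\X V\to Y\times V$.

\begin{prop}\label{theta}
There are maps $\theta:\CH_k(Y)\to\CH_k(Y*V)$, for all projective $Y\to\X$, which commute with direct images, refined Gysin maps and Chern classes of bundles on $Y$, and which satisfy $\pr_{Y*}\theta=\mathrm{id}$.
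\end{prop}
\begin{proof}
Embed $V$ in $\PP=\PP^N_\Z$, and let $\mathcal G$ be the direct image of $\OO_V$ under the finite map $V\to\X\times\PP$. Since $\X\times\PP$ is regular, $\mathcal G$ is perfect. Its derived pull-back $\mathcal G_Y$ to $Y\times\PP$ is exact off $Y*V$. Put
$$\theta(y)=\nu^{-1}\ch_N^{Y*V}(\mathcal G_Y)\cap(y\times\PP).$$
The commutation properties are those of the localized Chern character.

It suffices to check the last formula for $Y$ integral and $y=[Y]$. Then $\nu\,\pr_{Y*}\theta[Y]$ is $[Y]$ times the degree of $\ch_N(\mathcal G_F)$ on $\PP^N_F$, where $F=\mathbf k(Y)$. By base change, $\chi(\mathcal G_F(t))$ is the rank of the perfect complex $Rf_*\OO_V(t)$ on the connected stack $\X$. This rank is $\nu$ for every $t$, as one sees at the generic point. By Riemann-Roch on $\PP^N_F$, $\ch(\mathcal G_F)$ is therefore $\nu$ times the class of a point.
\end{proof}

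\begin{defn}
For $p:T\to\X$ in $\mathcal C$, with $T$ connected, put $\gamma_T=\theta[T]$. A \emph{lift} of $T$ is a connected regular projective scheme $W$ with maps $a:W\to T$ and $b:W\to V$ such that $pa\simeq fb$. A \emph{presentation} of $\gamma_T$ is an expression
$$\gamma_T=\sum n_i\,(a_i,b_i)_*[W_i]\quad\text{in }\CH_{\dim T}(T*V),$$
where the $W_i$ are lifts of dimension $\dim T$.
\end{defn}

Presentations exist: lift a cycle to $T\times_\X V$ and alter its components. The proposition gives
$$\sum n_i\deg a_i=1,\qquad h^!\gamma_T=\gamma_{T'}\quad\text{for }h:T'\to T,$$
where a map which is not dominant has degree zero. For $T=V$ we also have $\deg b_i=\deg a_i$, because $fa_i\simeq fb_i$.

\begin{lemma}\label{average}
Let $F$ be one of the functors $\CH^q$, $J^q$. Suppose that each lift $(W,a,b)$ of $T$ is given an element $c(a,b)\in F(W)$, compatibly with pull-back in $W$. Then
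$$\av_T(c)=\sum n_i\,a_{i*}c(a_i,b_i)\in F(T)$$
does not depend on the presentation of $\gamma_T$. For $h:T'\to T$ we have $h^*\av_T(c)=\av_{T'}(c')$, where $c'(a,b)=c(ha,b)$.
\end{lemma}
\begin{proof}
Let $(R,a,b)$ be a finite disjoint union of lifts which surjects onto $T*V$ and includes the lifts in two given presentations. Consider the homomorphism
$$\CH_{\dim T}(R)\to F(T),\qquad\sigma\mapsto a_*(c(a,b)\cap\sigma).$$
For $F=J^q$ it is defined by choosing a cohomology class which represents $c(a,b)$, and multiplying by the cohomology class of $\sigma$. If $w:W\to R$ has regular source of dimension $\dim T$, then $w_*[W]$ is sent to $(aw)_*c(aw,bw)$. This depends only on the composite $W\to T*V$. Applying this to alterations of subvarieties of $R\times_{T*V}R$, we see from lemma \ref{kimura} that the homomorphism factors through $\CH_{\dim T}(T*V)$. This proves the first claim.

For the second, write $h^![W_i]\in\CH_{\dim T'}(T'\times_TW_i)$ as the image of $\sum_jm_{ij}[W_{ij}]$, with $W_{ij}$ regular and connected. The $W_{ij}$, with coefficients $n_im_{ij}$, present $h^!\gamma_T=\gamma_{T'}$. Let $a_{ij}:W_{ij}\to T'$ be the projection. It is enough to check that
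$$h^*a_{i*}x=\sum_jm_{ij}\,a_{ij*}(x|_{W_{ij}})$$
when $x$ is a Chow class or a cohomology class on $W_i$. For Chow classes this holds because $h^!$ commutes with direct images and Chern classes. In cohomology, $h^*a_{i*}$ is the correspondence given by the pull-back of the graph of $a_i$ to $(T'\times W_i)_\C$, and that pull-back is the image of $h^![W_i]$.
\end{proof}

\subsection{Comparison with the stack}
The next three lemmas relate $\gamma_V$ to the cohomology, the cycles and the chains of $\X$.

\begin{lemma}\label{coh}
For any presentation of $\gamma_V$ and any $\xi\in H^{r,s}(V_\C)$, the class $\sum n_ia_{i*}b_i^*\xi$ lies in $f^*H^{r,s}(\X_\C)$.
\end{lemma}
\begin{proof}
We work over $\C$. The sheaf $\mathcal G$ is the direct image of a coherent sheaf $\mathcal G'$ on $\X\times V$, and $\mathcal G'$ is perfect since $\X\times V$ is now smooth. Let $\mathcal N$ be the normal bundle of $V$ in $\PP$. By the localized Riemann-Roch formula for the embedding $V\times V\subset V\times\PP$ \cite[Corollary 18.1.2]{F}, the image of $\nu\gamma_V$ in $\CH^n(V\times V)$ is the degree $n$ part of
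$$\ch\bigl(L(f\times1)^*\mathcal G'\bigr)\cdot\pr_2^*\operatorname{td}(\mathcal N)^{-1}.$$
A perfect complex on a ringed topos has a Chern character in Hodge cohomology, defined by its Atiyah class and compatible with pull-back \cite[Ch.~V]{Il}. Hence the cohomology class of $\gamma_V$ is $(f\times1)^*\kappa$ for a $\dbar$-closed $(n,n)$-form $\kappa$ on $\X\times V$. The class in the lemma is $f^*\int_V\kappa\wedge\xi$.
\end{proof}

\begin{lemma}\label{vanish}
Let $Y$ be a projective scheme mapping onto a closed substack $\mathfrak B\subset\X$. Then $\Pi=\pr_{V*}\theta:\CH_k(Y)\to\CH_k(f^{-1}\mathfrak B)$ vanishes on the kernel of $\CH_k(Y)\to\CH_k(\mathfrak B)$.
\end{lemma}
\begin{proof}
Since $\theta$ commutes with direct images, $\Pi\,\pr_{1*}=\Pi\,\pr_{2*}$ on $\CH_k(Y\times_{\mathfrak B}Y)$. Now apply lemma \ref{kimura}.
\end{proof}

\begin{lemma}\label{chains}
If $u$ is a chain on $V$ with $f_*\dv u=0$, there is a chain $u'$ on $V$ with $\dv u'=\dv u$ and $f_*u'=0$.
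\end{lemma}
\begin{proof}
Let $u$ be carried by subschemes of dimension $k+1$. Take the disjoint union of the closures of the graphs of its functions. This exhibits $u$ as the image of a chain $(y,\phi)$ on a projective scheme $Y$ over $V$. Here $Y$ and the cycle $y$ have dimension $k+1$, $\phi:Y\to\PP^1$ is a morphism, and $Y_0=\phi^{-1}\{0,\infty\}$ has dimension at most $k$. Let $\mathfrak B$ be the image of $Y_0$ in $\X$.

Consider the operator $s=0^!-\infty^!$ on schemes over $Y$. For integral $Z$, the class $s[Z]$ is that of $\dv(\phi|_Z)$, unless $Z$ lies over $Y_0$. In that case it is zero, since the sections $0$ and $\infty$ of $\PP^1$ have trivial normal bundles. By hypothesis $sy\in\CH_k(Y_0)$ maps to zero in $\CH_k(\mathfrak B)$. So $\Pi sy=0$ in $\CH_k(f^{-1}\mathfrak B)$ by lemma \ref{vanish}.

Choose a cycle $w$ on $Y\times_\X V$ whose image represents $\theta(y)$, and discard its components lying over $Y_0$. Let $u_1$ be the image on $V$ of the chain $(w,\phi)$. Since $\pr_{Y*}w=y$, the image of $(w,\phi)$ on $Y$ is $(y,\phi)$, and hence $f_*u_1=f_*u$. The cycle $\dv u_1$ represents $\pr_{V*}s\theta(y)=\Pi sy=0$. So $\dv u_1=\dv u_2$ for a chain $u_2$ on $f^{-1}\mathfrak B$, and $f_*u_2=0$ because $\dim\mathfrak B\le k$. Take $u'=u-u_1+u_2$.
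\end{proof}

\section{The Arithmetic Chow Groups as a Limit}\label{main}
\begin{defn}
Let $L_0^q\subset L^q$ consist of the families $\alpha=(\alpha_T)$ for which there is a smooth form $\omega$ on $\X(\C)$ with $\omega(\alpha_T)=p^*\omega$ for all $p:T\to\X$. For such a family put
$$\Phi(\alpha)=\nu^{-1}f_*\alpha_V.$$
\end{defn}

The current $\omega(\Phi(\alpha))=\nu^{-1}f_*f^*\omega=\omega$ is smooth, so $\Phi(\alpha)\in\chat^q(\X)$. By $(*)$ and the projection formula, $\Phi$ does not depend on the choice of $f$.

\begin{thm}\label{iso}
The map $\Phi:L_0^q\to\chat^q(\X)$ is an isomorphism.
\end{thm}
\begin{proof}
\emph{Injectivity.} Suppose that $\Phi(\alpha)=0$. Then $\omega=0$. Since chains lift to $V$, we can represent $\alpha_V$ by a pair $(z,g)$ with $f_*z=0$ and $f_*g\in\operatorname{Im}\partial+\operatorname{Im}\dbar$. Fix a presentation of $\gamma_V$. As the family is compatible, $a_i^*\alpha_V=b_i^*\alpha_V$. So lemma \ref{vanish}, with $\mathfrak B=\X$, gives in $\CH^q(V)$
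$$0=\Pi[z]=\pr_{2*}(\pr_1^*[z]\cap\gamma_V)=\sum n_ib_{i*}a_i^*[z]=\sum n_ib_{i*}b_i^*[z]=[z].$$
By lemma \ref{chains}, $z=\dv u$ for a chain with $f_*u=0$. Subtracting $\widehat{\dv}\,u$, we get $\alpha_V=(0,\eta)$ with $dd^c\eta=0$ and $f_*\eta\in\operatorname{Im}\partial+\operatorname{Im}\dbar$. As $V(\C)$ is K\"ahler, we may take $\eta$ smooth and closed.

The same computation in $J^q(V)$ gives $\alpha_V=\sum n_ib_{i*}a_i^*\alpha_V$. Thus $\alpha_V$ is the image of the cohomology class $\eta'=\sum n_ib_{i*}a_i^*\eta$. Let $\xi$ be a class of complementary type. By lemmas \ref{coh} and \ref{dolbeault}(c) there is a closed form $c$ of that type on $\X(\C)$ such that
$$\int_V\eta'\wedge\xi=\int_V\eta\wedge\sum n_ia_{i*}b_i^*\xi=\int_V\eta\wedge f^*c=\langle f_*\eta,c\rangle=0.$$
Hence $\eta'=0$ and $\alpha_V=0$. By $(*)$ and the projection formula, $\alpha_T=0$ for all $T$.

\emph{Surjectivity.} Let $(z,g)$ be an arithmetic cycle on $\X$, and put $\omega=dd^cg+\delta_z$. Choose $x\in\CH^q(V)$ with $f_*x=\nu[z]$. For connected $T$ let $z_T$ be the average of $c(a,b)=b^*x$. By lemma \ref{average} the $z_T$ form a compatible family. Moreover
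$$f_*z_V=\sum n_if_*a_{i*}b_i^*x=\sum n_if_*b_{i*}b_i^*x=\nu[z].$$
By lemma \ref{coh} the cohomology class $\cl(z_V)$ is the pull-back of a class on $\X_\C$. Applying $f_*$ shows that the latter is $[\delta_z]=[\omega]$. By $(*)$ it follows that $\cl(z_T)=[p^*\omega]$ for all $T$. So the set
$$M(T)=\{\alpha\in\chat^q(T):\ \zeta(\alpha)=z_T,\ \omega(\alpha)=p^*\omega\}$$
is a non-empty coset of $J^q(T)$. These sets are stable under pull-back.

Fix $\beta\in M(V)$. For $\alpha\in M(T)$ let $\epsilon_T(\alpha)\in J^q(T)$ be the average of $c(a,b)=a^*\alpha-b^*\beta$. Since $\sum n_i\deg a_i=1$, we have $\epsilon_T(\alpha+j)=\epsilon_T(\alpha)+j$ for $j\in J^q(T)$. So there is exactly one $\alpha_T\in M(T)$ with $\epsilon_T(\alpha_T)=0$. Lemma \ref{average} gives $\epsilon_{T'}(h^*\alpha_T)=0$ for every $h:T'\to T$. Hence the family $(\alpha_T)$ is compatible, and it lies in $L_0^q$.

Its image under $\Phi$ has the same cycle class and the same form as $(z,g)$. So the two differ by a class $(0,\eta)$ with $dd^c\eta=0$. By lemma \ref{dolbeault}(b) we may take $\eta$ smooth, and then $(0,\eta)$ is the image of the family $(0,p^*\eta)$.
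\end{proof}

\section{Descent of Smooth Forms}\label{descent}
It remains to show that $L_0^q=L^q$. One cover does not suffice for this: the function $|t|$ becomes smooth on putting $t=w^2$. We need covers with some control at a given point. Over a field, such control on alterations was obtained by Bhatt and Snowden \cite{BS}. For us it is enough to have it in one direction at a time.

We first pass from the stack to a scheme. The proof combines flattening, which is used for stacks in \cite{Ry}, with the slicing argument of Kresch and Vistoli \cite{KV}.

\begin{lemma}\label{chow}
For each $x\in\X(\C)$ there is a projective scheme $Y$ with a map $Y\to\X$ which is \'etale at some point above $x$.
\end{lemma}
\begin{proof}
Let $U$ be a connected affine \'etale chart, with $u\in U(\C)$ above $x$. By Zariski's main theorem \cite[16.5]{LMB} there is an open immersion $j:U\to\Y$ into an integral stack finite over $\X$. Let $W=\spec_\Y\mathcal A$ be an \'etale cover of $\Y$ by an affine scheme. Quasi-coherent sheaves on $\Y$ are unions of coherent subsheaves \cite[15.4]{LMB}, so some coherent $\mathcal E_0\subset\mathcal A$ generates the algebra $\mathcal A$. As $\mathcal A$ is flat, the inclusion factors over $U$ through a free module $\OO_U^r$. Choose a coherent subsheaf $\mathcal E$ of $j_*\OO_U^r\times_{j_*j^*\mathcal A}\mathcal A$ which contains the image of $\mathcal E_0$ and restricts to $\OO^r_U$.

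Replace $\Y$ by the closure of $U$ in the Grassmannian of rank $r$ quotients of $\mathcal E$, and $\mathcal E$ by the universal quotient. The map to $\mathcal A$ survives, because $\mathcal A$ is flat and so has no torsion. Thus $W$ is now a closed subscheme of the vector bundle $\spec\operatorname{Sym}\mathcal E$.

By Chow's lemma in the form \cite[5.7.14]{RG}, the coarse space \cite{KM} of $\Y$ becomes projective after a blow-up with centre outside $U$. Make this base change. The coarse space of $\PP(\mathcal E\oplus\OO)$ is then projective too, being the relative Proj of the invariants of the symmetric algebra. So the $m$-th fibre power $\mathfrak P$ of $\PP(\mathcal E\oplus\OO)$ over $\Y$ has a quasi-finite map to some $\PP^M_\Z$. Let $\Sigma\subset\mathfrak P$ be the closed set of points with non-trivial automorphisms. Every fibre of $\PP(\mathcal E\oplus\OO)\to\Y$ meets the scheme $W$. Hence, taking $m=n+2$,
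$$\dim\Sigma\le n+1+m(r-1)<mr.$$

Now cut $\mathfrak P$ successively by $mr$ hypersurfaces of $\PP^M_\Z$. We require each to contain no component of what is left of $\Sigma$, and to be transversal to what is left of the fibre $(\PP^r_\C)^m$ over $u$. By prime avoidance some form is non-zero at a chosen closed point of each component, and so is every form congruent to it modulo a suitable positive integer. These forms are Zariski dense among the complex forms of that degree. So Bertini's theorem allows us to meet both conditions.

The intersection $Y$ misses $\Sigma$. It is therefore an algebraic space, proper and quasi-finite over $\PP^M_\Z$, hence a projective scheme. Its fibre over $u$ is non-empty, and $Y\to U$ is \'etale along that fibre by transversality.
\end{proof}

Next we carry out one step of de Jong's fibration method, using two facts about families of curves over schemes of finite type over $\Z$.
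\begin{itemize}
\item[(i)] Let $C_0\to B$ be a flat projective family of curves over an integral base, with smooth generic fibre. After an alteration of $B$ there is a projective modification $C\to C_0$ such that $C\to B$ is a nodal curve and $C\to C_0$ is an isomorphism over the smooth locus of $C_0\to B$ \cite[1.1, 1.3, 1.5]{Te}.
\item[(ii)] Let $C\to B$ be a projective nodal curve over a regular base, smooth outside a strict normal crossings divisor of $B$. Then $C$ has a projective resolution of singularities which is an isomorphism over the smooth locus of $C\to B$. This is a case of the resolution of log regular schemes \cite[VI 1.9, VIII 3.4]{ILO}; for explicit blow-ups see \cite[3.2--3.6, 4.25--4.28]{dJ}.
\end{itemize}

\begin{prop}\label{smooth}
Every compatible family $(\omega_T)_{T\in\mathcal C}$ of smooth forms is the pull-back of a smooth form on $\X(\C)$.
\end{prop}
\begin{proof}
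Consider the locally integrable current $\omega=\nu^{-1}f_*\omega_V$, and a dense open substack of $\X_\Q$ over which $f$ is finite \'etale. Over it the two pull-backs of $\omega_V$ to $V\times_\X V$ agree, as we may check on regular alterations of the components. So over this open substack $\omega$ is smooth and $f^*\omega=\omega_V$, whence $p^*\omega=\omega_T$ by $(*)$. If $\omega$ is smooth everywhere, the same identities hold everywhere, by density and $(*)$. So it is enough to show that $\omega$ is smooth near each point $x$. We may assume $n\ge1$.

Take $Y$ as in lemma \ref{chow}, integral and \'etale over $\X$ at a point $y$ above $x$. Choose $t_1,\dots,t_n\in\mathbf k(Y)$ which are coordinates on a polydisc $\Delta^n$ about $y$. Let $Y'$ be the normalization of the closure of the graph of $(t_1,\dots,t_{n-1}):Y\dashrightarrow\PP_\Z^{n-1}$. It agrees with $Y$ near $y$. The map $Y'\to\PP^{n-1}_\Z$ is smooth at $y$, and its generic fibre is a normal, hence smooth, curve.

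Modify the base so that the strict transform of $Y'$ is flat; on the smooth locus this is just a base change. Apply (i), alter the base further to a regular projective $B$ as in (ii), and apply (ii). We obtain a regular projective $T$ and a map $\pi:T\to Y$ which, after shrinking the polydisc, has over it the form
$$B'\times\Delta\longrightarrow\Delta^{n-1}\times\Delta.$$
Here $B'\to\Delta^{n-1}$ is proper and generically finite, of degree $e$ say, and the map is the identity on the last factor.

On $\Delta^n$ we have $e\,\omega=\pi_*\omega_T$, since both sides are locally integrable and they agree almost everywhere. Put $P_j=\partial^2/\partial t_j\partial\bar t_j$, acting on coefficients. The operator $P_n$ commutes with $\pi_*$. So for every $k$ the current $P_n^k\omega$ is the direct image of a smooth form, and its coefficients are measures. Permuting the coordinates, the same is true of each $P_j^k\omega$. Measures lie in the Sobolev space $H^{-n-1}_{\mathrm{loc}}$, and $\sum_jP_j^k$ is elliptic of order $2k$. By elliptic regularity $\omega\in H^{2k-n-1}_{\mathrm{loc}}$ for all $k$, so $\omega$ is smooth.
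\end{proof}

Applied to the forms $\omega(\alpha_T)$, proposition \ref{smooth} gives $L_0^q=L^q$. With theorem \ref{iso}, this proves the theorem of the introduction.

\begin{thebibliography}{99}
\bibitem{BS} B. Bhatt and A. Snowden, \emph{Refined alterations}, preprint.
\bibitem{BBK} J. H. Bruinier, J. I. Burgos Gil and U. K\"uhn, \emph{Borcherds products and arithmetic intersection theory on Hilbert modular surfaces}, Duke Math. J. \textbf{139} (2007).
\bibitem{F} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{G84} H. Gillet, \emph{Intersection theory on algebraic stacks and $Q$-varieties}, J. Pure Appl. Algebra \textbf{34} (1984).
\bibitem{G} H. Gillet, \emph{Arithmetic intersection theory on Deligne-Mumford stacks}, arXiv:0904.1424.
\bibitem{GS} H. Gillet and C. Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES \textbf{72} (1990).
\bibitem{GS09} H. Gillet and C. Soul\'e, \emph{Motivic weight complexes for arithmetic varieties}, J. Algebra \textbf{322} (2009).
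\bibitem{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. \textbf{239}, Springer, 1971.
\bibitem{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).
\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).
\bibitem{KM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. \textbf{145} (1997).
\bibitem{Ki} S. Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra \textbf{20} (1992).
\bibitem{KV} A. Kresch and A. Vistoli, \emph{On coverings of Deligne-Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004).
\bibitem{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.
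\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).
\bibitem{Ry} D. Rydh, \emph{Compactification of tame Deligne-Mumford stacks}, draft, 2011.
\bibitem{Te} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. \textbf{19} (2010).
\bibitem{To} B. To\"en, \emph{On motives for Deligne-Mumford stacks}, Internat. Math. Res. Notices (2000).
\bibitem{Vi} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989).
\end{thebibliography}
\end{document}
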